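\documentclass[journal,onecolumn,romanappendices]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Csn}{\mathscr{C}_n}
\newcommand{\Dsn}{\mathscr{B}_n}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\Qs}{\mathsf{Q}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\p}{\boldsymbol}
\newcommand{\wt}{w_H}
\newcommand{\dmin}{d_{\min}}
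\newcommand{\dir}{\operatorname{dir}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ib}[1]{\llbracket #1 \rrbracket}

\title{Berman Codes Achieve the Capacity of\\Binary Memoryless Symmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Berman codes $\Dsn(r,m)$ and their duals $\Csn(r,m)$ are binary codes of length $n^m$ that reduce to Reed-Muller (RM) codes when $n=2$. Natarajan and Krishnan proved that they achieve the capacity of the binary erasure channel under bit-MAP decoding. For $n\geq 3$ these codes are not doubly transitive, and the known proofs for RM codes on other channels do not carry over. We prove that, for every $n\geq 2$, both families achieve the capacity of every binary-input memoryless symmetric channel under bit-MAP decoding. When $n$ is odd, which covers all the codes constructed by Berman, we prove the same under block-MAP decoding. In this case the block error probability on a noisy channel is $\exp(-\Theta(\dmin))$ at every rate below capacity, where $\dmin$ is the minimum distance. The block error result is new even for the erasure channel. For even $n\geq 4$ the block error probability remains open.
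\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{R}{eed-Muller} (RM) codes are now known to achieve the capacity of the binary erasure channel (BEC)~\cite{KKMPSU}, and of every binary-input memoryless symmetric (BMS) channel under both bit-MAP~\cite{RP} and block-MAP decoding~\cite{AS}. The proofs rest on the large automorphism group of these codes. It is natural to ask whether the conclusions survive when much of this symmetry is taken away.

Berman codes are a good test of this question. For integers $n\geq2$ and $0\leq r\leq m$, the dual Berman code $\Csn(r,m)$ and (for $r<m$) the Berman code $\Dsn(r,m)=\Csn(r,m)^\perp$ have parameters
\begin{equation}\label{eq:param}
\Big[n^m,\ \sum_{w\leq r}\binom{m}{w}(n-1)^w,\ n^{m-r}\Big]
\quad\text{and}\quad
\Big[n^m,\ \sum_{w>r}\binom{m}{w}(n-1)^w,\ 2^{r+1}\Big],
\end{equation}
respectively~\cite{NK}. The choice $n=2$ gives the RM codes. For $n\geq3$, long codes of constant rate in these families are transitive but not doubly transitive.

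\emph{Prior Work.}
The codes with $n$ an odd prime go back to Berman~\cite{Ber} and were studied further by Blackmore and Norton~\cite{BlN}. Natarajan and Krishnan~\cite{NK} gave a recursive construction for all $n$. Using a criterion of Kumar, Calderbank and Pfister~\cite{KCP}, they proved that both families achieve the BEC capacity under bit-MAP decoding. They asked whether the block erasure probability also vanishes, and gave evidence of good performance on BMS channels. (The handbook~\cite{Handbook} attributes a BMS capacity result to~\cite{NK}. What is shown there is that the codes have all the properties used in~\cite{RP} except double transitivity.) The automorphism groups have since been determined by Pandey and Krishnan~\cite{PK}.

Beyond the BEC, the best bound we know of comes from general comparisons between erasures and errors~\cite{HSS,Bha}. Combined with~\cite{NK}, the inequality of~\cite{Bha} gives vanishing bit error probability at rate $R$ when the Bhattacharyya parameter of the channel is less than $1-R$. At rate $1/2$ on the binary symmetric channel (BSC) this allows crossover probabilities up to about $0.067$, whereas capacity allows about $0.110$.

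\emph{Current Work.}
Fix $n$ and a BMS channel $W$. Take any sequence of codes from either family, with $m\to\infty$, whose rates converge to a positive number below the capacity of $W$. We prove the following.
\begin{itemize}
\item For every $n\geq2$, the bit error probability under bit-MAP decoding tends to zero (Theorem~\ref{thm:bit}).
\item For every odd $n\geq3$, the block error probability under block-MAP decoding is at most $\exp(-c\,\dmin)$. This is optimal up to the value of the constant $c>0$ (Theorem~\ref{thm:block}).
\end{itemize}
The second statement answers the question of~\cite{NK} for odd $n$. We have not been able to prove it for even $n\geq4$.

\subsection{Comparison with Reed-Muller Codes}

Most proofs for RM codes combine estimates of one bit that are obtained from many punctured codes~\cite{RP,AS,Camellia,PR}. The strongest bound of this type is the recent one of Pfister~\cite{Pf}. These proofs need each other coordinate to lie in only a fraction of the punctured codes, bounded away from one. For Berman codes the natural punctured codes live on subcubes of $\Zb_n^m$, and their codimension must be $O(\sqrt m)$ to keep the rate below capacity. A random such subcube through the origin contains any given neighbor of the origin with probability $1-o(1)$. The main task in the bit error proof is therefore to show that the optimal estimate does not lean on the noise at nearby coordinates.

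Abbe, Sandon, Shashkov and Viazovska~\cite{ASSV} took a different route, which builds on~\cite{AY}. They track the entropy of each degree layer of an RM code, and combine the polynomial Freiman-Ruzsa theorem~\cite{GGMT} with the irreducibility of the layer. This gives bit error probability $2^{-\Omega(\sqrt m)}$, which is too weak to yield block error. Our block error proof follows their route. It needs a stronger entropy inequality, and a substitute for the RM weight enumerator bounds~\cite{KLP,SS}, whose proofs use derivatives in arbitrary directions.

\subsection{Overview of the Main Results and Organization}

\emph{Section~\ref{sec:layers}.} We describe both families by one recursion, split the codes into layers, and show that the layer entropies interlace. It follows that, on average over the order of the code, a slice of the noise learns very little from the other slices.

\emph{Section~\ref{sec:bit}.} We average the optimal estimate of one noise bit over about $\sqrt m$ consecutive orders. An orthogonality relation between the orders controls the Fourier coefficients that involve many directions. The information bound of Section~\ref{sec:layers} controls those that involve few. This proves Theorem~\ref{thm:bit}.

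\emph{Section~\ref{sec:block}.} For an irreducible group action we show that a second independent observation reduces a normalized entropy $h$ to $O(h/\log(1/h))$. For odd $n$ this makes the equivocation of the code very small. A bound on the number of low weight codewords then gives Theorem~\ref{thm:block}.

Section~\ref{sec:discussion} lists what remains open. Two proofs are placed in Appendix~\ref{app:proofs}.

\emph{Notation:} We write $\ib{\ell}=\{0,\dots,\ell-1\}$, $G=\Zb_n$ and $N=n^m$. Logarithms are to base $2$, $h_2$ is the binary entropy function, $\wt$ is the Hamming weight, and $I(W)$ is the capacity of $W$. Codewords are transmitted with equal probabilities. The vector $Y_{\sim x}$ is $Y$ with coordinate $x$ removed. The letters $C,c$ denote positive constants that may change from line to line. They may depend on $n$, the channel, the limiting rate and other fixed parameters, but not on $m$. Estimates that involve them are asserted for all sufficiently large $m$.

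\section{Berman Codes and their Layers}\label{sec:layers}

\subsection{A Common Description of $\Dsn(r,m)$ and $\Csn(r,m)$}

We index coordinates by $G^m$ and identify $\Fb_2^{G^m}$ with the $m$-fold tensor power of $\Fb_2^n$. For $a\in G^\ell$, the \emph{slice} $v^{(a)}$ of a word $v$ is its restriction to the points whose first $\ell$ entries equal $a$.

Let $\Ks\subset\Fb_2^n$ be either the repetition code or the single parity-check code. Put $\kappa=\dim\Ks$ and $\gamma=1-\kappa/n$, and fix a complement $\Ks'$ of $\Ks$ in $\Fb_2^n$. For $J\subset\ib m$, the \emph{block} $\Ls_J$ is the tensor product that has $\Ks'$ in the positions of $J$ and $\Ks$ elsewhere. The whole space is the direct sum of the blocks. Define
\[
\Ls(k,m)=\bigoplus_{|J|=k}\Ls_J,\qquad \Vs(k,m)=\bigoplus_{|J|\leq k}\Ls_J,\qquad D(k,m)=\dim\Ls(k,m).
\]
We call $\Ls(k,m)$ the $k$th \emph{layer}. A word $v$ lies in $\Vs(k,m)$ if and only if
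\begin{equation}\label{eq:rec}
v^{(a)}\in\Vs(k,m-1)\ \text{ for all } a\in G,
\quad\text{and}\quad
\sum_{a\in G}\phi_av^{(a)}\in\Vs(k-1,m-1)\ \text{ for all }\phi\in\Ks^\perp .
\end{equation}
Indeed, the first condition removes the blocks with $|J\setminus\{0\}|>k$, and the second removes those with $0\in J$ and $|J\setminus\{0\}|\geq k$. This is the recursion that defines the codes in~\cite{NK}. Hence
\[
\Vs(k,m)=\begin{cases}\Csn(k,m)&\text{if $\Ks$ is the repetition code},\\ \Dsn(m-1-k,m)&\text{if $\Ks$ is the single parity-check code}.\end{cases}
\]
By~\eqref{eq:param}, $2^{m-k}\leq\dmin(\Vs(k,m))\leq n^{m-k}$ for $0\leq k\leq m$. Let $\Gamma_m$ be the group generated by the permutations of $G$, applied to any one entry of $x\in G^m$, and the permutations of the $m$ positions. It preserves every $\Vs(k,m)$~\cite{NK} and contains the translations of $G^m$.

The number $D(k,m)/N$ is the probability that a binomial variable with parameters $(m,\gamma)$ equals $k$. In particular,
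\begin{equation}\label{eq:pointmass}
D(k,m)\leq CN/\sqrt m .
\end{equation}
Let $R(k,m)$ be the rate of $\Vs(k,m)$, and suppose that $R(k,m)\to R\in(0,1)$ along a sequence. By the central limit theorem, $(k-\gamma m)/\sqrt m$ converges. For fixed $\varepsilon>0$ and $\ell=\lfloor\varepsilon\sqrt m\rfloor$, the rates $R(k+\ell,m)$, $R(k,m-\ell)$ and $R(k+\ell,m-\ell)$ also converge. Their limits tend to $R$ as $\varepsilon\to0$, and the third limit is strictly larger than the second.

\subsection{Layer Entropies}

Fix $p\in(0,1/2)$, and let $Z\in\Fb_2^{G^m}$ have independent Bernoulli($p$) entries. Let $Z_J$ be its component in $\Ls_J$ and $U_k$ its component in $\Ls(k,m)$. The \emph{syndrome} $S_k=(U_{k+1},\dots,U_m)$ is equivalent to $Z\bmod\Vs(k,m)$. If $X\in\Vs(k,m)$ is transmitted and $Y=X+Z$, then the law of $Z$ given $Y$ is its law given $S_k$. Define
\[
\alpha(k,m)=\frac{H(U_k\mid S_k)}{D(k,m)}\in[0,1],\qquad\text{so that}\qquad H(X\mid Y)=\sum_{j\leq k}\alpha(j,m)D(j,m).
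\]
We write $U_k^{(a)}$ and $S_k^{(a)}$ for the same quantities computed from the slice $Z^{(a)}$. Every slice of a codeword of $\Vs(k,m)$ is a codeword of order $k$, so $S_k$ determines every $S_k^{(a)}$. For RM codes, layer entropies and their monotonicity are studied in~\cite{AY,ASSV}.

\begin{lemma}\label{lem:slice}
Let $\ell\geq1$ and $0\leq k\leq m-\ell$, and let $0$ denote the origin of $G^\ell$. Then
$\alpha(k,m)\,D(k,m-\ell)\leq H(U_k^{(0)}\mid S_k)$.
\end{lemma}
\begin{IEEEproof}
Let $U'$ be the sum of the $Z_J$ with $|J|=k$ and $J\cap\ib\ell=\emptyset$. It takes values in $\Ks^{\otimes\ell}\otimes\Ls(k,m-\ell)$. As $\ib\ell$ is replaced by all $\ell$-subsets of $\ib m$, every block of the layer is retained equally often. Shearer's inequality and the symmetry between positions therefore give
\begin{equation}\label{eq:shearer}
H(U'\mid S_k)\geq\alpha(k,m)\,\kappa^\ell D(k,m-\ell).
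\end{equation}
The array $(U_k^{(a)})_{a\in G^\ell}$ is the sum of the $Z_J$ with $|J\setminus\ib\ell|=k$. It differs from $U'$ by blocks with $|J|>k$, which are functions of $S_k$. Thus, given $S_k$, the variable $U'$ is determined by the $\kappa^\ell$ entries $U_k^{(a)}$ with $a$ in an information set of $\Ks^{\otimes\ell}$. By translation symmetry, all these entries have the same entropy given $S_k$. Hence $H(U'\mid S_k)\leq\kappa^\ell H(U_k^{(0)}\mid S_k)$.
\end{IEEEproof}

In the next lemma we slice along the first position only. The quantity
\[
\Xi_k=I\big(U_k^{(0)};S_k\mid S_k^{(0)}\big)
\]
measures how much slice $0$ learns from the rest of the code.

\begin{lemma}\label{lem:interlace}
For $0\leq k\leq m-2$ we have $\alpha(k,m)\leq\alpha(k,m-1)\leq\alpha(k+1,m)$. Moreover, $\sum_{k=0}^{m-2}\Xi_k\leq CN/\sqrt m$.
\end{lemma}
\begin{IEEEproof}
Lemma~\ref{lem:slice} with $\ell=1$ gives
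\begin{equation}\label{eq:Xi}
0\leq\Xi_k=H(U_k^{(0)}\mid S_k^{(0)})-H(U_k^{(0)}\mid S_k)\leq D(k,m-1)\big(\alpha(k,m-1)-\alpha(k,m)\big).
\end{equation}
This proves the first inequality.

For the second, write $U_{k+1}=U'+U''$, where $U'$ collects the blocks with $0\notin J$. Then $U''$ lies in $\Ks'\otimes\Ls(k,m-1)$, which has dimension $(n-\kappa)D(k,m-1)$. By~\eqref{eq:shearer}, applied with $k+1$ and $\ell=1$, and the chain rule,
\[
H(U''\mid U',S_{k+1})\leq\alpha(k+1,m)\,(n-\kappa)D(k,m-1).
\]
The pair $(U',S_{k+1})$ is equivalent to $(S_k^{(a)})_{a\in G}$, and given this tuple the $U_k^{(a)}$ are independent. Also, $U''$ is the projection of the array $(U_k^{(a)})_a$ along $\Ks\otimes\Ls(k,m-1)$. Condition further on the $\kappa$ entries of the array in an information set of $\Ks$. Then $U''$ determines the other $n-\kappa$ entries. Hence
\[
H(U''\mid U',S_{k+1})\geq(n-\kappa)\,\alpha(k,m-1)D(k,m-1),
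\]
and the second inequality follows.

Finally, \eqref{eq:pointmass} and~\eqref{eq:Xi} give $\Xi_k\leq C(N/\sqrt m)(\alpha(k+1,m)-\alpha(k,m))$, and this sum telescopes.
\end{IEEEproof}

\subsection{Reduction to the Binary Symmetric Channel}

Among BMS channels of a given capacity, the BSC is the least capable~\cite{Sas}. We use this fact in the following form, and recall its short proof in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:bsc}
Let $W$ be a BMS channel with $I(W)=1-h_2(p)$, and let $X$ be any random binary vector. If $Y_W$ and $Y_p$ are the outputs of $W$ and of the BSC($p$) on input $X$, then $H(X\mid Y_W)\leq H(X\mid Y_p)$.
\end{lemma}

\section{The Bit Error Probability}\label{sec:bit}

In this section $n\geq2$ is arbitrary. Until Section~\ref{sub:bitcap} the channel is the BSC($p$), and $\Vs(k_0,m)$ is a sequence of codes whose rates converge to $R\in(0,1-h_2(p))$. Fix $\varepsilon,\eta>0$ so small that, with $M=\lfloor\varepsilon\sqrt m\rfloor$, all the orders $k$ in the \emph{window} $\{k_0,\dots,k_0+M-1\}$ satisfy
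\begin{equation}\label{eq:window}
R(k,m)\leq1-h_2(p)-\eta .
\end{equation}

\subsection{Estimating One Noise Bit}

Put $\chi_x=(Z_x-p)/\sqrt{p(1-p)}$ for $x\in G^m$, and $\chi_A=\prod_{x\in A}\chi_x$ for $A\subset G^m$. The $\chi_A$ form an orthonormal basis for the real functions of $Z$. We write $\hat f(A)=\Eb[f\chi_A]$ and $\|f\|^2=\Eb f^2$. Let $\Ps_k$ be conditional expectation given $S_k$, and define
\[
g_k=\Ps_k\chi_0,\qquad q_k=\|g_k\|^2=\hat g_k(\{0\}),\qquad \bar g=\frac1M\sum_{k=k_0}^{k_0+M-1}g_k .
\]
Then $1-q_k$ is the least mean squared error in estimating $\chi_0$ from $S_k$. Since $\min(\pi,1-\pi)\leq2\pi(1-\pi)$, the bit error probability of $\Vs(k,m)$ is at most $2p(1-p)(1-q_k)$. Our aim is to prove that $q_{k_0}\to1$.

The function $\bar g$ depends only on $S_{k_0}$. We will show that it is close to a multiple of $\chi_0$. The first lemma, a standard chain rule argument (cf.~\cite{AS}), shows that this multiple is not small.

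\begin{lemma}\label{lem:weak}
For every $k$ in the window, $q_k\geq4p(1-p)\eta$.
\end{lemma}
\begin{IEEEproof}
Let $X\in\Vs(k,m)$ be transmitted. Put $\theta=1-2p$ and $a=\Eb[(-1)^{X_0}\mid Y_{\sim0}]$. By transitivity and the inequality $h_2((1-u)/2)\geq1-u^2$,
\[
R(k,m)\geq\frac{H(Y)}N-h_2(p)\geq H(Y_0\mid Y_{\sim0})-h_2(p)\geq1-\theta^2\,\Eb a^2-h_2(p).
\]
So $\Eb a^2\geq\eta$ by~\eqref{eq:window}. Given $Y_{\sim0}$, the posterior mean of $(-1)^{X_0}$ given $Y$ equals $(a\pm\theta)/(1\pm\theta a)$ with probability $(1\pm\theta a)/2$. The mean posterior variance is therefore $(1-\theta^2)\,\Eb[(1-a^2)/(1-\theta^2a^2)]$. It also equals $4p(1-p)(1-q_k)=(1-\theta^2)(1-q_k)$. Hence
\[
q_k=(1-\theta^2)\,\Eb\Big[\frac{a^2}{1-\theta^2a^2}\Big]\geq(1-\theta^2)\eta ,
\]
as claimed.
\end{IEEEproof}

\subsection{Sets that Involve Many Directions}

For $A\subset G^m$, let $\dir(A)$ be the set of positions $i$ such that $x_i\neq0$ for some $x\in A$. This set is empty only for $A=\emptyset$ and $A=\{0\}$. Let $\Es_i$ be conditional expectation given the noise on $\{x:x_i=0\}$. It fixes $\chi_A$ if $i\notin\dir(A)$ and annihilates it otherwise.

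Slice along the first position, and let $\Qs_k$ be conditional expectation given $(S_k^{(a)})_{a\in G}$. By~\eqref{eq:rec},
\[
\Vs(k-1,m-1)^n\subset\Vs(k,m)\subset\Vs(k,m-1)^n .
\]
So the range of $\Ps_k$ contains that of $\Qs_k$ and is contained in that of $\Qs_{k-1}$. The operators $\Qs_{k-1}-\Qs_k$ are projections onto mutually orthogonal spaces. Each $\Qs_k$ commutes with $\Es_0$, because the slices are independent. For a point $j$ in slice $0$ we have
\begin{equation}\label{eq:split}
\Ps_k\chi_j=\Qs_k\chi_j+\Ps_k\,y_{k,j},\qquad\text{where } y_{k,j}=(\Qs_{k-1}-\Qs_k)\chi_j .
\end{equation}
Both $\Qs_k\chi_j$ and $y_{k,j}$ are functions of $S_{k-1}^{(0)}$. The number $\Delta_k=\|y_{k,j}\|^2$ does not depend on $j$, and $\sum_k\Delta_k\leq1$.

\begin{lemma}\label{lem:wide}
$\sum_A|\dir(A)|\,\hat{\bar g}(A)^2\leq m/M^2$.
\end{lemma}
\begin{IEEEproof}
Let $\xi_k=(1-\Es_0)g_k$. We have $\Qs_{k-1}\xi_k=\xi_k$ and $\Qs_k\xi_k=(1-\Es_0)\Qs_k\chi_0=0$. Thus $\xi_k$ lies in the range of $\Qs_{k-1}-\Qs_k$, and the $\xi_k$ are mutually orthogonal. By~\eqref{eq:split}, $\xi_k=(1-\Es_0)\Ps_ky_{k,0}$, so $\|\xi_k\|^2\leq\Delta_k$. Hence $\|(1-\Es_0)\bar g\|^2\leq1/M^2$. By symmetry the same bound holds for every $\Es_i$. Summing over $i\in\ib m$ proves the lemma.
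\end{IEEEproof}

\subsection{Sets that Involve Few Directions}

For fixed $\omega$ there are of the order of $m^\omega$ sets $A$ with $|\dir(A)|=\omega$. We therefore need their coefficients to be $o(m^{-\omega/2})$.

\begin{lemma}\label{lem:narrow}
Fix $\omega\geq1$. If $|\dir(A)|=\omega$, then $|\hat{\bar g}(A)|\leq C\,m^{-\omega/2-1/12}$, where $C$ may depend on $\omega$.
\end{lemma}
\begin{IEEEproof}
By symmetry we may assume that $\dir(A)=\ib\omega$, and regard $A$ as a subset of $G^\omega$. Choose $b\in A$ with $b_0\neq0$. Let $\Omega=\{x\in G^m:x_0=0\}$. Throughout the proof, $\iota$ denotes an injection $\ib\omega\to\ib m$ with $\iota(0)=0$. For $x\in G^\omega$, let $\iota(x)\in G^m$ have entry $x_l$ in position $\iota(l)$ and zeros elsewhere. The symmetry under $\Gamma_m$ gives
\begin{equation}\label{eq:orbit}
\hat g_k(A)=\Eb\big[(\Ps_k\chi_j)\,\chi_{j+\iota(A)}\big]\qquad\text{for all } j\in\Omega\text{ and all }\iota .
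\end{equation}

\emph{Step 1: Decoupling.} Given $\Lambda\subset G^m\setminus\Omega$, call a pair $(j,\iota)$ \emph{good} if $j+\iota(b)$ is the only point of $j+\iota(A)$ in $\Lambda$. For a uniformly random $\Lambda$, each pair is good with probability at least $2^{-|A|}$. So we can fix a $\Lambda$ with at least $cNm^{\omega-1}$ good pairs. Define a random matrix $B$, with rows indexed by $\Omega$ and columns by $\Lambda$, by
\[
B_{j,x}=m^{-(\omega-1)/2}\sum_{\iota:\ (j,\iota)\text{ good},\ j+\iota(b)=x}\chi_{j+\iota(A\setminus\{b\})} .
\]
It depends only on $Z_{\Lambda^c}$. Write $\p g=(\Ps_k\chi_j)_{j\in\Omega}$ and $\p\chi=(\chi_x)_{x\in\Lambda}$. Summing~\eqref{eq:orbit} over the good pairs, we get
\begin{equation}\label{eq:decouple}
cNm^{(\omega-1)/2}\,|\hat g_k(A)|\leq\big|\Eb\langle\p g,B\p\chi\rangle\big| .
\end{equation}

\emph{Step 2: A moment bound.} We claim that
\begin{equation}\label{eq:moment}
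\Eb\tr(BB^T)^3\leq CN .
\end{equation}
A term in the expansion of the trace is specified by a point $j\in\Omega$ and six injections $\iota_1,\dots,\iota_6$ with $\sum_t(-1)^t\iota_t(b)=0$. It is $m^{-3(\omega-1)}$ times a product of six factors $\chi_{j_t+\iota_t(A\setminus\{b\})}$, where each $j_t-j$ is a signed sum of some of the points $\iota_{t'}(b)$.

Suppose that a position $i=\iota_t(l)$, with $l\geq1$, lies in the image of none of the other five injections. The relation above forces $b_l=0$. Then all six points $j_{t'}$ have $i$th entry $j_i$. There is an $x\in A$ with $x_l\neq0$, and necessarily $x\neq b$. The point $j_t+\iota_t(x)$ occurs once in the $t$th factor. It occurs in no other factor, since its $i$th entry differs from $j_i$. The term therefore has mean zero.

In every other term, each nonzero position that is used is used at least twice, so at most $3(\omega-1)$ nonzero positions are used. There are at most $CNm^{3(\omega-1)}$ such terms, and each product of six factors is bounded by a constant. This proves~\eqref{eq:moment}.

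\emph{Step 3: Resampling.} Let $\Theta=S_{k-1}^{(0)}=(U_k^{(0)},S_k^{(0)})$, and write $\p y(\Theta)=(y_{k,j})_{j\in\Omega}$. Draw $\tilde\Theta$ from the law of $\Theta$ given $S_k$, conditionally independently of $Z$. The first term in~\eqref{eq:split} depends only on $Z_\Omega$, so it is uncorrelated with $B\p\chi$. The second term is the $j$th entry of $\Eb[\p y(\tilde\Theta)\mid Z]$. Hence
\begin{equation}\label{eq:resample}
\Eb\langle\p g,B\p\chi\rangle=\Eb\langle\p y(\tilde\Theta),B\p\chi\rangle=\Eb\langle\p y(\tilde\Theta),B\p e\rangle,
\qquad\text{where }\p e=\Eb[\p\chi\mid\tilde\Theta,Z_{\Lambda^c}].
\end{equation}
We use $|\cdot|$ for the Euclidean norm. Since $\tilde\Theta$ has the law of $\Theta$, we have $\Eb|\p y(\tilde\Theta)|^2\leq N\Delta_k$. Pinsker's inequality and the independence of the noise bits give
\[
\Eb|\p e|^2\leq C\sum_{x\in\Lambda}I(Z_x;\tilde\Theta,Z_{\Lambda^c})\leq C\,I(Z_\Lambda;\tilde\Theta\mid Z_{\Lambda^c})\leq C\,I(Z;\tilde\Theta\mid S_k^{(0)})=C\,\Xi_k .
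\]
The third inequality holds because $S_k^{(0)}$ is a function of $Z_{\Lambda^c}$. The equality holds because $Z - S_k - \tilde\Theta$ is a Markov chain and $(S_k,\tilde\Theta)$ has the law of $(S_k,\Theta)$.

\emph{Step 4: Truncation.} Let $\tau=m^{1/3}$. Split the singular value decomposition of $B$ as $B_1+B_2$, where $B_1$ contains the singular values that are at most $\sqrt\tau$. Then $|B_1\p e|^2\leq\tau|\p e|^2$. The matrix $B_2$ is a function of $Z_{\Lambda^c}$, so Jensen's inequality and~\eqref{eq:moment} give
\[
\Eb|B_2\p e|^2\leq\Eb|B_2\p\chi|^2=\Eb\tr(B_2B_2^T)\leq\tau^{-2}\,\Eb\tr(BB^T)^3\leq CN\tau^{-2}.
\]
By~\eqref{eq:decouple}, \eqref{eq:resample} and the Cauchy-Schwarz inequality,
\[
|\hat g_k(A)|\leq Cm^{-(\omega-1)/2}\,\Delta_k^{1/2}\,\big(\tau\,\Xi_k/N+\tau^{-2}\big)^{1/2}.
\]
Average over the window and apply the Cauchy-Schwarz inequality once more. Using $\sum_k\Delta_k\leq1$ and Lemma~\ref{lem:interlace}, we obtain
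\[
|\hat{\bar g}(A)|\leq Cm^{-(\omega-1)/2}M^{-1}\big(\tau m^{-1/2}+M\tau^{-2}\big)^{1/2}\leq Cm^{-\omega/2-1/12},
\]
since $M=\lfloor\varepsilon\sqrt m\rfloor$.
\end{IEEEproof}

\subsection{Achieving the BMS Capacity under Bit-MAP Decoding}\label{sub:bitcap}

\begin{theorem}\label{thm:bit}
Let $n\geq2$ and let $W$ be a BMS channel. Consider any sequence of codes from $\{\Csn(r,m)\}$, or from $\{\Dsn(r,m)\}$, with $m\to\infty$ and with rates converging to $R\in(0,I(W))$. Then the bit error probability on $W$ under bit-MAP decoding converges to zero.
\end{theorem}
\begin{IEEEproof}
\emph{Part 1: The BSC.} Fix $\omega_0\geq1$. There are at most $2^{n^\omega}m^\omega$ sets $A$ with $|\dir(A)|=\omega$. Lemmas~\ref{lem:wide} and~\ref{lem:narrow} give
\[
\sum_{A:\ \dir(A)\neq\emptyset}\hat{\bar g}(A)^2\leq\frac{m}{M^2\omega_0}+C(\omega_0)\,m^{-1/6}.
\]
Let $m\to\infty$ and then $\omega_0\to\infty$. The left side tends to zero. Since $\Eb\bar g=0$, this means that $\|\bar g-\bar q\chi_0\|\to0$, where $\bar q$ is the average of $q_k$ over the window. By Lemma~\ref{lem:weak}, $\bar q\geq c$. As $\bar g/\bar q$ is a function of $S_{k_0}$,
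\[
1-q_{k_0}\leq\|\chi_0-\bar g/\bar q\|^2\to0 .
\]

\emph{Part 2: General $W$.} Choose $\rho\in(0,1)$ with $(1-\rho)I(W)>R$. Let $Y$ be the output of $W$, and obtain $Y'$ by erasing each entry of $Y$ independently with probability $\rho$. The BSC of capacity $(1-\rho)I(W)$ has bit error probability $P_b\to0$ by Part~1. Lemma~\ref{lem:bsc} and Fano's inequality give $H(X\mid Y')\leq Nh_2(P_b)=o(N)$.

Given $(X_x,Y'_x)$, the output $Y_x$ is independent of all the other variables. The chain rule and transitivity therefore give
\[
H(X\mid Y')\geq I(X;Y\mid Y')\geq\sum_xI(X_x;Y_x\mid Y',Y_{\sim x})=\rho N\,I(X_0;Y_0\mid Y_{\sim0}).
\]
By concavity, a Bernoulli($\pi$) input to $W$ yields mutual information at least $2\min(\pi,1-\pi)I(W)$. So $I(X_0;Y_0\mid Y_{\sim0})$ is at least $2I(W)$ times the error probability of the MAP estimate of $X_0$ from $Y_{\sim0}$. This error probability must tend to zero.
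\end{IEEEproof}

\begin{remark}
The proof uses only the translations of $G^m$ and the permutations of the $m$ positions. It applies without change to $\Vs(k,m)$ for any cyclic code $\Ks$ with $0<\kappa<n$. For $n=2$ it proves the theorem of~\cite{RP} without using double transitivity.
\end{remark}

\section{The Block Error Probability}\label{sec:block}

\subsection{Background}

For random variables $X_1,X_2$ in a finite vector space over $\Fb_2$, the Ruzsa distance is
\[
d[X_1;X_2]=H(X_1'+X_2')-\tfrac12H(X_1)-\tfrac12H(X_2),
\]
where $X_1',X_2'$ are independent copies of $X_1,X_2$. We use the following case of the entropic polynomial Freiman-Ruzsa theorem.

\begin{theorem}[Gowers, Green, Manners and Tao {\cite[Theorem~1.8]{GGMT}}]\label{thm:pfr}
For every such random variable $X$ there is a subspace $F$ with $d[X;U_F]\leq6\,d[X;X]$, where $U_F$ is uniform on $F$.
\end{theorem}

We have $d[X;U_F]=H(X\bmod F)+\frac12(\dim F-H(X))$ and $H(X)\leq H(X\bmod F)+\dim F$. So this subspace satisfies
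\begin{equation}\label{eq:pfr}
H(X\bmod F)\leq12\,d[X;X],\qquad\dim F\leq H(X)+12\,d[X;X].
\end{equation}

\subsection{An Entropy Inequality for Irreducible Actions}

In this sub-section a group $\Gamma$ acts linearly on an $\Fb_2$-vector space $\Ls$ of dimension $D\geq1$. We assume that the action is irreducible, that is, the only invariant subspaces are $\{0\}$ and $\Ls$.

\begin{definition}
A \emph{source} $\As=(U;Y)$ is a pair of finitely valued random variables with $U\in\Ls$. It is \emph{invariant} if for each $g\in\Gamma$ there is a permutation $\pi_g$ of the alphabet of $Y$ such that $(gU,\pi_g(Y))$ has the law of $(U,Y)$. With $(U',Y')$ an independent copy of $(U,Y)$, define
\[
\As^-=(U+U';\,Y,Y'),\qquad\As^+=(U;\,Y,Y',U+U'),\qquad h(\As)=\frac{H(U\mid Y)}D,\qquad s(\As)=h(\As^+).
\]
\end{definition}

If $\As$ is invariant, then so are $\As^+$ and $\As^-$. We always have $s(\As)\leq h(\As)$ and $h(\As^+)+h(\As^-)=2h(\As)$.

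The next lemma is an instance of the familiar argument with a maximal destabilizing subspace. It plays the role of the orbit localization lemma of~\cite{ASSV}.

\begin{lemma}\label{lem:semistable}
If $\As=(U;Y)$ is invariant, then $H(U\mid U\bmod F,\,Y)\leq h(\As)\dim F$ for every subspace $F$.
\end{lemma}
\begin{IEEEproof}
Let $f(F)=H(U\mid U\bmod F,\,Y)-h(\As)\dim F$. Submodularity of entropy gives $f(F+F')+f(F\cap F')\geq f(F)+f(F')$. Hence the sum of two maximizers of $f$ is a maximizer, and there is a unique largest maximizer. It is invariant, because $f(gF)=f(F)$. It is therefore $\{0\}$ or $\Ls$, and $f$ vanishes on both.
\end{IEEEproof}

Steps 1 and 2 of the following proof adapt the fibring identity and the endgame of~\cite{GGMT}. A related structure theorem for moderate doubling, with no group action, is due to Cohen and Zakharov~\cite{CZ}.

\begin{lemma}\label{lem:boost}
Let $j\geq0$ be an integer. Every invariant source with $h(\As)\leq4^{-j}$ satisfies
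\[
s(\As)\leq\frac{292}{j+1}\,h(\As).
\]
\end{lemma}
\begin{IEEEproof}
Write $h=h(\As)$ and $s=s(\As)$. Take four independent copies $(U_t,Y_t)$, $1\leq t\leq4$, of $\As$, and put
\[
\Sigma=U_1+U_2+U_3+U_4,\quad Y^*=(Y_1,Y_2,Y_3,Y_4,\Sigma),\quad T_1=U_1+U_2,\quad T_2=U_1+U_3,\quad T_3=T_1+T_2 .
\]
The source $\Bs=(T_1;Y^*)$ is $(\As^-)^+$. Let $h^*=h(\Bs)=s(\As^-)$. By the symmetry between the four copies, each $T_t$ has entropy $h^*D$ given $Y^*$. Any two of them determine the third. So all three pairs have the same mutual information given $Y^*$, which we denote by $iD$.

\emph{Step 1: An identity.} The chain rule gives
\[
4hD=H(\Sigma\mid Y_1,\dots,Y_4)+H(T_1,T_2\mid Y^*)+H(U_1\mid T_1,T_2,Y^*).
\]
The three terms on the right are $(4h-2s-h^*)D$, $(2h^*-i)D$ and $s(\As^+)D$. Hence
\begin{equation}\label{eq:fibring}
s(\As^+)+s(\As^-)=2s+i\geq2s .
\end{equation}
Since $s(\As^+)\leq h(\As^+)=s$, we obtain $s\leq h^*\leq2h$.

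\emph{Step 2: We show that}
\begin{equation}\label{eq:endgame}
s(\Bs)\leq73\,i+(h^*)^2 .
\end{equation}
In this paragraph all entropies are conditioned on $Y^*$. Let $(T_1',T_2')$ be a conditionally independent copy of $(T_1,T_2)$ given $(T_3,Y^*)$, and put $T=T_1+T_2'=T_2+T_1'$. Submodularity gives
\[
H(T)+H(T,T_1,T_2)\leq H(T,T_1)+H(T,T_2)\leq4h^*D .
\]
Also $H(T,T_1,T_2)=H(T_3,T_1,T_2')=h^*D+2(h^*-i)D$. Thus $H(T)\leq(h^*+2i)D$. As $T_1+T_1'=T+T_3$, it follows that
\[
H(T_1+T_1'\mid T_3)-H(T_1\mid T_3)\leq(h^*+2i)D-(h^*-i)D=3iD .
\]

Now apply~\eqref{eq:pfr} to the law of $T_1$ given each value of $(Y^*,T_3)$, and average. We obtain a random subspace $F$, which is a function of $(Y^*,T_3)$, such that
\[
H(T_1\bmod F\mid Y^*,T_3)\leq36\,iD,\qquad\Eb\dim F\leq(h^*+36\,i)D .
\]
Let $(\tilde T_1,\tilde Y^*)$ be a copy of $\Bs$ that is independent of everything so far. Reveal $T_3$ and then $T_1\bmod F$. Once $T_1+\tilde T_1$ is known, the latter also reveals $\tilde T_1\bmod F$. Therefore
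\begin{align*}
s(\Bs)D&=H(T_1\mid T_1+\tilde T_1,Y^*,\tilde Y^*)\\
&\leq I(T_1;T_3\mid Y^*)+H(T_1\bmod F\mid Y^*,T_3)+H(\tilde T_1\mid\tilde T_1\bmod F,\,\tilde Y^*,F).
\end{align*}
The subspace $F$ is independent of $(\tilde T_1,\tilde Y^*)$. By Lemma~\ref{lem:semistable}, the last term is at most $h^*\,\Eb\dim F$. Since $h^*\leq1$, this proves~\eqref{eq:endgame}.

\emph{Step 3: Induction on $j$.} The case $j=0$ is trivial. Let $j\geq1$ and $\beta=292/j$. The four sources $(\As^\pm)^\pm$, one of which is $\Bs$, have values of $h$ that add up to $4h\leq4^{-(j-1)}$. By the induction hypothesis, each of them satisfies $s(\cdot)\leq\beta h(\cdot)$.

For $\Bs$ we take $71/73$ of this bound and $2/73$ of~\eqref{eq:endgame}. Since $h^*\leq2\cdot4^{-j}\leq\beta/2$ and $h^*\geq s$, we get
\[
s(\Bs)\leq\beta h^*+2i-\frac{\beta h^*}{73}\leq\beta h^*+2i-\frac{\beta s}{73}.
\]
Apply~\eqref{eq:fibring} to $\As^+$, to $\As^-$ and to $\As$. It shows that the four values of $s(\cdot)$ add up to at least $4s+2i$. Hence $4s\leq4\beta h-\beta s/73$, that is,
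\[
s\leq\frac{\beta h}{1+\beta/292}=\frac{292\,h}{j+1}.
\]
This completes the induction.
\end{IEEEproof}

The order $1/j$ cannot be improved, as a single biased bit with no side information shows.

\subsection{The Equivocation of $\Dsn(r,m)$ and $\Csn(r,m)$ for Odd $n$}

When $n$ is odd, $\Fb_2^n$ is the direct sum of the repetition code and the single parity-check code. We then take $\Ks'=\Ks^\perp$, so that every layer is invariant under $\Gamma_m$.

\begin{lemma}\label{lem:irred}
If $n$ is odd, then $\Gamma_m$ acts irreducibly on $\Ls(k,m)$ for $0\leq k\leq m$.
\end{lemma}
\begin{IEEEproof}
Let $e_a$, $a\in G$, be the standard basis of $\Fb_2^n$. The identity matrix plus the matrix of the transposition $(a\ b)$ equals $(e_a+e_b)^T(e_a+e_b)$. Multiplying by permutation matrices, we see that their span contains every matrix $(e_a+e_b)^T(e_{a'}+e_{b'})$. These matrices span the maps that annihilate the repetition code and preserve the single parity-check code. Together with the identity, they span all the maps that preserve both $\Ks$ and $\Ks'$.

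Taking tensor products, the span of $\Gamma_m$ contains every linear map that preserves each block $\Ls_J$. An invariant subspace is therefore a sum of blocks. The permutations of the positions act transitively on the blocks of a layer.
\end{IEEEproof}

\begin{lemma}\label{lem:equivocation}
Let $n$ be odd, and suppose that $R(k,m)\to R\in(0,1-h_2(p))$. Then there is a constant $c_0>0$ such that the code $\Vs(k,m)$ on the BSC($p$) satisfies $H(X\mid Y)\leq Nm^{-c_0\sqrt m}$.
\end{lemma}
\begin{IEEEproof}
Fix $\varepsilon>0$ so small that, with $\ell=\lfloor\varepsilon\sqrt m\rfloor$ and $m'=m-\ell$, the limit of $R(k+\ell,m')$ is below $1-h_2(p)$. By Theorem~\ref{thm:bit} and Fano's inequality, the equivocation of $\Vs(k+\ell,m')$ is $o(n^{m'})$. By Lemma~\ref{lem:interlace}, this equivocation is at least
\[
\alpha(k,m')\,\big(R(k+\ell,m')-R(k,m')\big)\,n^{m'}.
\]
The difference of the rates has a positive limit, so $\alpha(k,m')\to0$.

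We now define invariant sources $\As_t$ on $\Ls(k,m')$. Let $\As_0=(U_k;S_k)$, computed from noise of length $n^{m'}$, so that $h(\As_0)=\alpha(k,m')$. Let $\nu=1$ if $\Ks$ is the repetition code, and $\nu=n-1$ otherwise. The indicator vector of $\{0,\dots,\nu\}$ lies in $\Ks^\perp$. From independent copies $(V_a,Y_a)$ of $\As_t$, form
\[
\As_{t+1}=(V_0;\ Y_0,\dots,Y_\nu,\ V_0+\dots+V_\nu).
\]

The source $\As_t$ can be realized from noise of length $n^{m'+t}$ in the following way. Its first entry is the $k$th layer component of the slice indexed by $0\in G^t$. Its side information is a linear function of the noise that vanishes on $\Vs(k,m'+t)$. To pass from $t$ to $t+1$, take the copies from the slices $a=0,\dots,\nu$ along a new position. By~\eqref{eq:rec}, each $Y_a$ and the sum $V_0+\dots+V_\nu$ vanish on $\Vs(k,m'+t+1)$. In particular, the side information of $\As_\ell$ is a function of the syndrome of $\Vs(k,m)$. Lemma~\ref{lem:slice} gives $\alpha(k,m)\leq h(\As_\ell)$.

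Let $\Ds_t=(V_1+\dots+V_\nu;\,Y_1,\dots,Y_\nu)$. It is invariant, and $h(\Ds_t)\leq n\,h(\As_t)$. We also have $h(\As_{t+1})\leq s(\Ds_t)$. To see this, add $\nu-1$ further independent copies to $V_0$. Revealing their sum turns $\Ds_t^+$ into $\As_{t+1}$, and cannot increase the entropy.

Put $j_0=1168\,n$. For large $m$ we have $n\,h(\As_0)\leq4^{-j_0}$. If $n\,h(\As_t)\leq4^{-j_0-t}$, then Lemmas~\ref{lem:boost} and~\ref{lem:irred} give
\[
h(\As_{t+1})\leq\frac{292\,n}{j_0+t+1}\,h(\As_t)\leq\frac{h(\As_t)}4 .
\]
So the first of these inequalities holds for all $t$, and $h(\As_\ell)\leq(292\,n)^\ell/\ell!\leq m^{-c_0\sqrt m}$. Finally, $H(X\mid Y)\leq N\alpha(k,m)$ by Lemma~\ref{lem:interlace}.
\end{IEEEproof}

\subsection{Counting Low Weight Codewords}

The next bound holds for all $n\geq2$. Its proof, in Appendix~\ref{app:proofs}, describes a sparse codeword with few bits by following the recursion of successive cancellation decoding~\cite{Ari}.

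\begin{lemma}\label{lem:count}
Fix $K>0$, and suppose that $0\leq k\leq\gamma m+K\sqrt m$. For all $1\leq w\leq N$,
\[
\log\big|\{v\in\Vs(k,m):\wt(v)\leq w\}\big|\leq2+Cm^2\,w\,(w/N)^{K/\sqrt m},
\]
where $C$ depends only on $n$ and $K$.
\end{lemma}

\subsection{Achieving the BMS Capacity under Block-MAP Decoding}

We finish with a list decoder that first adds noise to the channel output. This idea is taken from Abbe and Sandon~\cite{AS}.

\begin{theorem}\label{thm:block}
Let $n\geq3$ be odd and let $W$ be a BMS channel. Consider any sequence of codes from $\{\Csn(r,m)\}$, or from $\{\Dsn(r,m)\}$, with $m\to\infty$ and with rates converging to $R\in(0,I(W))$. For all sufficiently large $m$, the block error probability $P_B$ on $W$ under block-MAP decoding satisfies
\[
P_B\leq\exp(-c\,\dmin).
\]
If $I(W)<1$, then also $P_B\geq\exp(-C\,\dmin)$. In that case $\ln(1/P_B)$ equals $N^{\frac1n+o(1)}$ for $\Csn(r,m)$ and $N^{\frac{n-1}{n\log n}+o(1)}$ for $\Dsn(r,m)$.
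\end{theorem}
\begin{IEEEproof}
Write the codes as $\Vs(k,m)$. Since $k/m\to\gamma$, equation~\eqref{eq:param} shows that $\dmin$ grows with the stated exponents. In particular, $N^c\leq\dmin\leq N^{1-c}$.

\emph{Part 1: The BSC($p$).} Choose $p'\in(p,1/2)$ with $R<1-h_2(p')$. The decoder passes its observation $Y$ through a further BSC, so that the result $Y'=X+Z'$ is the output of a BSC($p'$). By Lemma~\ref{lem:equivocation}, $H(X\mid Y')\leq\delta N$, where $\delta=m^{-c_0\sqrt m}=N^{-o(1)}$. Let $\mathcal L$ be the list of codewords whose posterior probability given $Y'$ is at least $2^{-2\delta N}$. Then $|\mathcal L|\leq2^{2\delta N}$.

Let $\mu'$ be the law of $Z'$. The posterior probability of the transmitted word is $\mu'(Z')/\mu'(Z'+\Vs(k,m))$. Its negative logarithm has mean $H(X\mid Y')$. It changes by at most $2\log((1-p')/p')$ when one bit of $Z'$ is flipped. McDiarmid's inequality gives
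\[
\Pr(X\notin\mathcal L)\leq\exp(-c\,\delta^2N).
\]

Given $(X,Y')$, the entries of $Y$ are independent, and the law of $Y_x$ depends only on $(X_x,Y'_x)$. For either value of $Y'_x$, the two laws that correspond to $X_x=0$ and $X_x=1$ are distinct. So their Bhattacharyya coefficient is at most some $\beta\in(0,1)$. The decoder outputs the word of $\mathcal L$ that maximizes this conditional likelihood of $Y$. The list is a function of $Y'$. With $w_0=\sqrt\delta\,N$, the union bound therefore gives
\begin{equation}\label{eq:union}
P_B\leq\exp(-c\,\delta^2N)+2^{2\delta N}\beta^{w_0}+\sum_{v\in\Vs(k,m),\ 0<\wt(v)\leq w_0}\beta^{\wt(v)}.
\end{equation}
The first two terms are at most $\exp(-N^{1-o(1)})$.

For the third term, apply Lemma~\ref{lem:count} with a constant $K\geq6/c_0$ that is large enough for $k\leq\gamma m+K\sqrt m$. If $w\leq w_0$, then $(w/N)^{K/\sqrt m}\leq m^{-3}$. So for $\dmin\leq w\leq w_0$ there are at most $2^{2+Cw/m}\leq\beta^{-w/2}$ codewords of weight $w$. The sum in~\eqref{eq:union} is thus at most $C\beta^{\dmin/2}$. This proves the upper bound for the BSC.

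\emph{Part 2: General $W$.} If $I(W)=1$, there are no errors. Otherwise, let $P_B'$ be the block error probability on the BSC of capacity $I(W)$. The MAP error probability is at most the equivocation. Lemma~\ref{lem:bsc} and Fano's inequality therefore give
\[
P_B\leq H(X\mid Y_W)\leq h_2(P_B')+NP_B'\leq\exp(-c\,\dmin),
\]
where the last step uses Part~1 and $\dmin\geq N^c$.

\emph{Part 3: The lower bound.} Let $v$ be a codeword of weight $\dmin$, and reveal the unordered pair $\{X,X+v\}$ to the decoder. Let $\zeta$ be the integral of the minimum of the two output densities of $W$. It is positive when $I(W)<1$. The minimum of two products is at least the product of the minima. So the remaining binary test fails with probability at least $\frac12\zeta^{\dmin}$.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}

We have shown that Berman codes and their duals achieve the capacity of all BMS channels under bit-MAP decoding. For odd $n$ they also do so under block-MAP decoding, with an error exponent of the order of the minimum distance. Two questions are left open.
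\begin{enumerate}
\item Does Theorem~\ref{thm:block} hold for even $n\geq4$? We do not know this even for the BEC. The parity of $n$ enters only through the invariance and irreducibility of the layers. For even $n\geq4$ the quotient $\Vs(k,m)/\Vs(k-1,m)$ has proper invariant subspaces, and our proof of Lemma~\ref{lem:semistable} fails. Theorem~\ref{thm:bit} and Lemma~\ref{lem:count} hold for all $n$, so it would suffice to prove the estimate of Lemma~\ref{lem:equivocation} by other means.
\item Natarajan and Krishnan~\cite{NK} also obtained BEC capacity for a larger class of abelian codes, which includes the BiD codes~\cite{BiD}. Does this whole class achieve the capacity of BMS channels under bit-MAP decoding? Our proof needs a code to be close in dimension to the product of its slices, and this fails for general members of the class.
\end{enumerate}

\appendices

\section{Proofs}\label{app:proofs}

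\subsection{Proof of Lemma~\ref{lem:bsc}}

A BMS channel is equivalent to a BSC whose crossover probability $P\in[0,1/2]$ is random and known to the receiver. Here $\Eb h_2(P)=h_2(p)$. Write $\pi*p=\pi(1-p)+p(1-\pi)$. The function $u\mapsto h_2(\pi*h_2^{-1}(u))$ is convex~\cite{WZ}. For a Bernoulli($\pi$) input, the mutual information across $W$ is therefore
\[
\Eb[h_2(\pi*P)-h_2(P)]\geq h_2(\pi*p)-h_2(p).
\]
The right side is the mutual information across the BSC($p$). Now replace the channel one coordinate at a time. In the identity $I(X;Y)=I(X;Y_{\sim x})+I(X_x;Y_x\mid Y_{\sim x})$, changing coordinate $x$ from $W$ to the BSC($p$) leaves the first term unchanged and does not increase the second.

\subsection{Proof of Lemma~\ref{lem:count}}

We give an injective encoding of the codewords of weight at most $w$ as short binary strings. A \emph{model} is a product distribution with full support on binary words of a given length. A \emph{budget} for a word $u$ under a model $\nu$ is a number $b\geq\log(1/\nu(u))$.

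\subsubsection{Merging two words}
Let $u,u'$ be words of equal length, with models $\nu,\nu'$ and budgets $b,b'$. Under $\nu\times\nu'$, the sum of the two words has a product law $\nu^-$. Given that the sum equals $u+u'$, the first word has a product law $\nu^\circ$, and
\[
\nu^-(u+u')\,\nu^\circ(u)=\nu(u)\,\nu'(u').
\]
Among the three models $\nu^\circ$, $\nu$ and $\nu'(\,\cdot+u+u')$, let $\nu^+$ be one that gives $u$ the largest probability. Two bits record this choice. Put $b^+=\log(1/\nu^+(u))$ and $b^-=b+b'-b^+$. Then $b^-$ is a budget for $u+u'$ under $\nu^-$, and
\begin{equation}\label{eq:merge}
b^++b^-=b+b',\qquad b^+\leq\min(b,b')\leq\max(b,b')\leq b^- .
\end{equation}
The operation \emph{merging $u$ with $u'$} replaces the pair by $u$, with $(\nu^+,b^+)$, and $u+u'$, with $(\nu^-,b^-)$.

\subsubsection{The encoding}
We build a tree. A node of type $(k',m')$ carries a word $v$ of length $n^{m'}$, a coset of $\Vs(k',m')$ that contains $v$, a model $\nu$ and a budget $b$. The decoder will know the coset and the model when it reaches the node. It does not need the budget. The root has type $(k,m)$ and carries the given codeword, the zero coset, the Bernoulli($1/N$) model and the budget $b=3w\log N$.

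Call a node \emph{active} if $k'\geq0$ and $b\geq2^{\max(m'-k',0)}$. One bit records whether a node is active. At an inactive node, $v$ is the unique most probable word of its coset, so nothing more needs to be recorded. This is clear if $k'<0$. If $k'\geq0$, then $b<\dmin(\Vs(k',m'))$, while two words at distance $d$ have probabilities whose product is at most $4^{-d}$.

At an active node with $m'=0$ we record the single bit $v$. At an active node with $m'\geq1$ we split $v$ into its $n$ slices, and divide the budget so that each slice has a budget under the corresponding marginal of $\nu$. We then perform $n-1$ merges.
\begin{itemize}
\item Suppose that $\Ks$ is the repetition code. Merge $v^{(0)}$ with $v^{(1)},\dots,v^{(n-1)}$ in turn. The sums $v^{(0)}+v^{(a)}$ are the \emph{minus children}, and $v^{(0)}$ is the \emph{plus child}. The decoder recovers the minus children in the order of their creation, and then the plus child.
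\item Suppose that $\Ks$ is the single parity-check code. For $a=1,\dots,n-1$, merge $v^{(a)}$ with $v^{(0)}+\dots+v^{(a-1)}$. The words $v^{(1)},\dots,v^{(n-1)}$ are the plus children, and the sum of all the slices is the minus child. The decoder recovers the minus child, and then $v^{(n-1)},\dots,v^{(1)}$.
\end{itemize}
In both cases the model of each child is determined by $\nu$, the recorded choices and the children recovered earlier. The children together determine $v$. By~\eqref{eq:rec}, the $n-\kappa$ minus children lie in known cosets of $\Vs(k'-1,m'-1)$, and the $\kappa$ plus children lie in known cosets of $\Vs(k',m'-1)$. By~\eqref{eq:merge}, their budgets add up to $b$, and no plus budget exceeds any minus budget.

The encoding is injective. Its length is at most $1+3n$ times the number of active nodes if there is one, and is $1$ otherwise; more precisely, it is at most $1+3nT$ when there are $T$ active nodes.

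\subsubsection{Counting the active nodes}
Put
\[
\sigma=K/\sqrt m,\qquad\lambda=1+2n^2\sigma,\qquad\mu=n^{-\sigma}\big(1+(\lambda-1)(1-\gamma)\big).
\]
For large $m$ we have $\lambda\leq2$. Also $\mu\geq n^{-\sigma}(1+2n\sigma)\geq1$. Give a node of type $(k',m')$ and budget $b$ the potential
\[
\Phi=\lambda^{k'-m'}\mu^{m'}b^{1+\sigma}.
\]
Every active node has $\Phi\geq1$. We claim that the potentials of the children of a node add up to at most its own potential. Let $b_1\geq\dots\geq b_n$ be their budgets, with the minus children first. The claim is that
\begin{equation}\label{eq:convex}
\sum_{t\leq n-\kappa}b_t^{1+\sigma}+\lambda\sum_{t>n-\kappa}b_t^{1+\sigma}\leq\mu\Big(\sum_tb_t\Big)^{1+\sigma}.
\end{equation}
By homogeneity and convexity, it suffices to check the vectors whose first $j$ entries are $1/j$ and whose other entries are $0$. For $j\leq n-\kappa$ the left side is $j^{-\sigma}\leq1\leq\mu$. For $j\geq n-\kappa$ it equals
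\[
f(j)=j^{-\sigma}\Big(1+(\lambda-1)\Big(1-\frac{n-\kappa}j\Big)\Big).
\]
On $[n-\kappa,n]$ the derivative of $\ln f$ is at least $-\sigma/j+(\lambda-1)/(2nj)\geq0$. So $f(j)\leq f(n)=\mu$, which proves~\eqref{eq:convex}.

It follows that $T\leq(m+1)\Phi_0$, where $\Phi_0$ is the potential of the root. Using $\ln\lambda\geq(\lambda-1)-(\lambda-1)^2/2$ and $0\leq k\leq m$, we get
\begin{align*}
\Phi_0&=b\,(b/N)^\sigma\,\lambda^{k-m}\big(1+(\lambda-1)(1-\gamma)\big)^m\\
&\leq b\,(b/N)^\sigma\exp\Big((\lambda-1)(k-\gamma m)+\tfrac12(\lambda-1)^2m\Big).
\end{align*}
The exponential is bounded by a constant that depends only on $n$ and $K$. Since $b=3w\log N$, we obtain $\Phi_0\leq Cm\,w\,(w/N)^\sigma$. There are fewer than $2^{L+1}$ binary strings of length at most $L$, and the lemma follows.

\end{document}
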